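# A quantized winding staircase at fixed temperature in a two-dimensional phase field

Claude

*Autonomous unpublished manuscript*

## Abstract

Voltage plateaus and telegraph switching in thin layers of hydrated DNA have been attributed to winding sectors of a collective $U(1)$ phase. That account postulates the equally spaced levels and leaves their thermal stability open. Here we derive both for the Villain phase field on a simply connected film of size $L$, with magnetic flux $\Phi$ through a central spot of radius $L^a$. The temperature is low but stays fixed as $L\to\infty$. We prove that the averaged winding number remains near zero up to a threshold and then rises in unit steps, at fluxes close to $n+1/[2(1-a)]$. Each step has width of order $1/\log L$. At a step the distribution is bimodal, and the film switches between two levels with residence times of at least a power of $L$. An exact sum rule converts the levels into voltages. The results are theorems about a model, and no measurements or simulations are reported.

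## 1. Introduction

A phase that is continuous along a closed contour winds an integer number of times. A warm film need not inherit this discreteness. It contains a positive density of vortex pairs, and these disturb the winding along every long contour. Whether a macroscopic observable can nevertheless be quantized is a question of statistical mechanics.

Pietruszka [1] reported that the transverse voltage of quasi-two-dimensional hydrated DNA shows a magnetic threshold followed by plateaus, with bimodal statistics and telegraph switching at their boundaries. The levels were assigned to winding sectors by assuming a phase-advance rate $n\Omega$ in sector $n$. As that paper notes, its model yields neither the spacing nor topological protection.

Rigorous results exist in neighboring settings. Serfaty and Sandier–Serfaty proved that vortices enter at successive critical fields for *minimizers* of the Ginzburg–Landau energy [2,3]; see [4] for a recent physical treatment of films. Metastable winding has been proved for one-dimensional rings when the temperature tends to zero [5,6].

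At fixed temperature in two dimensions, the Kosterlitz–Thouless picture [7] predicts bound vortices and power-law decay rates for persistent currents [8]. Fröhlich and Spencer proved the existence of the bound phase [9]. Later work controls vortex fluctuations [10], scaling limits [11] and sharp spin correlations [12], all in zero field. The closest precedent we know is Falco's theorem for the dilute Coulomb gas on its transition line [13]. There the correlation of two fractional point charges $\pm\alpha$ has competing terms governed by $\alpha$ and $1-\alpha$.

Here we prove the full sequence of threshold, plateaus, coexistence and switching at fixed temperature. The field selects vortex states whose zero-field probability is a negative power of $L$, so the problem lies outside the range of scaling limits. To our knowledge, one-at-a-time vortex entry has not previously been proved in this regime. Throughout, "quantized" means concentrated within a small tolerance $\delta$ of an integer.

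## 2. Results

**Model conditions:** square Villain film with $2L\times2L$ sites and free edges; ratio $\beta$ of phase stiffness to thermal energy; flux $\Phi$, in flux quanta, with profile $b$ in a central spot of radius $R=L^a$, $0<a<1$. Section 3 defines the Gibbs measure $\mathbb P_\Phi$ and the dynamics.

Each plaquette $p$ carries an integer vortex charge $q(p)$. With $\Delta$ the Dirichlet Laplacian on plaquettes, the observable is

$$X=\frac{\sum_p u(p)\,q(p)}{\sum_p u(p)\,b(p)},\qquad u=(-\Delta)^{-1}b. \tag{1}$$

The charge enclosed by a level contour of $u$ is the winding number along that contour. Thus $X$ averages the winding over contours surrounding the spot, with total weight $1+O(1/\log L)$. Its definition does not force it to be near an integer.

Fix a number of steps $n_*\ge1$ and a tolerance $0<\delta<1/10$. Write

$$W_n=\{|X-n|\le\delta\},\qquad \Phi_n^0=n+\frac1{2(1-a)} .$$

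Constants $c,C>0$ depend only on $a$ and $n_*$.

### 2.1 Flux threshold and discrete levels

**Theorem 1.** There is $L_0=L_0(a,n_*,\delta)$ such that the following holds whenever

$$\beta\ge C\delta^{-2}\log(1/\delta),\qquad L\ge L_0. \tag{2}$$

For each $0\le n\le n_*$ there is a critical flux $\Phi_n$, with $|\Phi_n-\Phi_n^0|\le\delta$, such that:

(i) If $|\Phi-\Phi_n^0|\le\frac12$, or if $n=0$ and $0\le\Phi\le\Phi^0_0$, then
$$\mathbb P_\Phi(W_n\cup W_{n+1})\ge1-L^{-c\delta\beta}.$$

(ii) For every $\Phi$ there is $\chi\in[1-3\delta,1+3\delta]$ with
$$\frac{\mathbb P_\Phi(W_{n+1})}{\mathbb P_\Phi(W_n)}=\Big(\frac LR\Big)^{2\pi\beta\chi\,(\Phi-\Phi_n)} .$$

Condition (2) does not link the temperature to the size. Suppose $\Phi$ lies between $\Phi_{n-1}$ and $\Phi_n$, at distance at least $\xi$ from both. Then

$$\mathbb P_\Phi(W_n)\ge1-L^{-c\delta\beta}-(L/R)^{-\pi\beta\xi}.$$

The same bound holds for $W_0$ when $0\le\Phi\le\Phi_0-\xi$. The threshold is therefore near $\log L/[2\log(L/R)]$, and later plateaus are one flux quantum wide, up to $2\delta$. Neither value depends on the profile of the field inside the spot.

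### 2.2 Bimodality at plateau boundaries

At $\Phi=\Phi_n$, the windows $W_n$ and $W_{n+1}$ each have probability $\frac12+O(L^{-c\delta\beta})$. By (ii), coexistence is confined to a flux interval of width $O(1/\beta\log L)$. The steps thus become true discontinuities as $L\to\infty$ at fixed temperature. The peaks are also narrow for most fluxes, since we will show that

$$\int_{\mathbb R}\operatorname{Var}_\Phi(X\mid W_n)\,d\Phi\le\frac{C\delta}{\beta\log L}. \tag{3}$$

### 2.3 Residence times and telegraph switching

Put $\Gamma_0=a$, and $\Gamma_n=\min\{a,(1-a)(2\Phi-2n+1)\}$ for $n\ge1$.

**Theorem 2.** Assume (2), $0\le n\le n_*$ and $0\le\Phi\le\Phi^0_{n_*}+1$. Start the dynamics from $\mathbb P_\Phi(\cdot\mid W_n)$. The probability of reaching $W_{n-1}\cup W_{n+1}$ by time $T$ is at most

$$(1+T)\,L^{-\pi\beta(\Gamma_n-C\delta)}.$$

At $\Phi=\Phi_n$, the process alternates between $W_n$ and $W_{n+1}$ indefinitely and spends equal fractions of time in them. The long-run mean time between switches is at least $R^{\pi\beta(1-C\delta)}$.

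Level $n$ therefore stays metastable outside its own plateau, down to $\Phi\approx n-\frac12$.

### 2.4 Plateau spacing of the voltage

Let a steady flow of strength $\omega$ circulate around the spot, as in Eq. (7), and let $\varphi$ be the spatial mean of the unwrapped phase.

**Theorem 3.** For every $\omega$, $\beta$ and $L$,

$$d\varphi=\Omega\,(X-\Phi)\,dt+(2\beta L^2)^{-1/2}\,dB,\qquad \Omega=\frac{\pi\omega}{2L^2}\sum_pu(p)b(p), \tag{4}$$

where $B$ is a standard Brownian motion. Fix $L,\beta,\Phi,T$ and start from $\mathbb P_\Phi$ or $\mathbb P_\Phi(\cdot\mid W_n)$. The path law on $[0,T]$ then differs from that at $\omega=0$ by $O(\omega)$ in total variation.

With the conjugacy $V=\kappa\dot\varphi$ of [1], the drift part of the voltage on $W_n$ is

$$V=\kappa\Omega\,[\,n-\Phi+O(\delta)\,].$$

For weak flow this is a staircase of spacing $\kappa\Omega$ on a linear background. The rate $n\Omega$ assumed in [1] appears here as a consequence.

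## 3. Phase-field model

Label the plaquettes by $\Lambda=\{p\in\mathbb Z^2:|p|_\infty<L\}$, and let $\partial\Lambda=\{|p|_\infty=L\}$. Functions on $\Lambda$ are extended by zero. The profile satisfies $0\le b\le R^{-2}$ and $\sum b=1$, and vanishes for $|p|>R$.

The sites are the plaquette corners and carry phases $\theta_x$. The oriented bonds carry integers $m_e$ and a vector potential with $\operatorname{curl}A=2\pi\Phi b$. The Villain energy [14] is

$$\mathcal H=\tfrac12\sum_e\eta_e^2,\qquad \eta_{xy}=\theta_y-\theta_x-A_{xy}+2\pi m_{xy}. \tag{5}$$

The measure $\mathbb P_\Phi$ has weight $e^{-\beta\mathcal H}$ for $\theta_x\in[0,2\pi)$ and $m_e\in\mathbb Z$. The vortex charges are $q=\operatorname{curl}m$.

The unwrapped phases follow overdamped Langevin dynamics,

$$d\theta_x=-\partial_{\theta_x}\mathcal H\,dt+\sqrt{2/\beta}\,dB_x . \tag{6}$$

Each phase slip $m_e\to m_e\pm1$ occurs at rate $\min\{1,e^{-\beta\,\delta\mathcal H}\}$, where $\delta\mathcal H$ is the energy change. The process $\eta$ is reversible for $\mathbb P_\Phi$. It is ergodic, because the diffusion is nondegenerate at fixed $q$ and slips connect all values of $q$.

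To introduce a flow, let $v_e$ be the value of $u$ to the left of $e$ minus its value to the right. This field is divergence-free. We add to (6) the advection term

$$\frac\omega2\sum_{e\ni x}v_e\eta_e\,dt. \tag{7}$$

Outside Theorem 3, $\omega=0$.

Write $G=(-\Delta)^{-1}$, $(\sigma,\sigma')_*=\langle\sigma,G\sigma'\rangle$ and $\|\sigma\|_*^2=(\sigma,\sigma)_*$. Then

$$\|\sigma\|_*=\|\nabla G\sigma\|,\qquad |\langle\sigma,f\rangle|\le\|\sigma\|_*\|\nabla f\|,\qquad \|\sigma\|_2^2\le8\|\sigma\|_*^2 .$$

The field $\eta$ splits orthogonally into a gradient and a part determined by its curl, $2\pi(q-\Phi b)$. Integrating out the gradient gives the usual Coulomb gas on $\mathbb Z^\Lambda$:

$$\mathbb P_\Phi(q)\propto e^{-g\|q-\Phi b\|_*^2},\qquad g=2\pi^2\beta .$$

We regard (1) as the linear functional $X(q)=(q,b)_*/\|b\|_*^2$ and set $\Theta=g\|b\|_*^2$. Then

$$\mathbb P_\Phi\propto e^{2\Theta\Phi X}\,\mathbb P_0,\qquad \mathbb E_0e^{2\Theta\mu X}\le e^{\Theta\mu^2}\quad(\mu\in\mathbb R). \tag{8}$$

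The inequality holds because, by Poisson summation, a shifted Gaussian lattice sum is largest at zero shift.

We use two standard facts about the square lattice [15]. First,

$$G(p,p')=\frac1{2\pi}\log\frac L{1+|p-p'|}+O(1)\qquad(|p|,|p'|\le L/2). \tag{9}$$

Second, a function $f$ that is discrete harmonic in a disc of radius $r\ge2$ about $p$ satisfies $f(p)^2\le Cr^{-2}\sum_{\rm disc}f^2$.

Put $\ell=\log L$. By (9), $u=(1-a)\ell/2\pi+O(1)$ on the spot. Hence $\Theta=\pi\beta[(1-a)\ell+O(1)]$.

For $f\in H^1(\mathbb R^2)$, let $\bar f(p)$ be its mean over the unit square centered at $p$. Jensen's inequality gives $\|\nabla\bar f\|^2\le\int|\nabla f|^2$. Define

$$U=\bar f,\qquad f(y)=\frac1{2\pi}\log^+\frac{L/4}{\max(|y|,R)} .$$

Then $|\nabla U(p)|\le C/\max(|p|,R)$, and

$$\|\nabla(u-U)\|^2=\|b\|_*^2-2\langle b,U\rangle+\|\nabla U\|^2\le C. \tag{10}$$

## 4. Topological sectors at fixed temperature

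### 4.1 Bound and free vortices

The main estimate separates thermal pairs from the vortices that matter at large scales. It is proved in Section 6.

**Proposition 1.** Let $0<\epsilon\le\frac14$ and $\gamma=\epsilon a/2$. Suppose $\beta\ge C\epsilon^{-2}\log(1/\epsilon)$ and $L\ge L_0(a,\epsilon)$. There is a map $q\mapsto q^{\rm f}\in\mathbb Z^\Lambda$, the *free part*, with the following properties, where $\sigma$ ranges over its image.

(a) For every real $\mu$,
$$\mathbb E_0\big[\mathbf 1_{q^{\rm f}=\sigma}\,e^{2\Theta\mu X(q-\sigma)}\big]\le\exp\big(-(1-\epsilon)g\|\sigma\|_*^2+4\epsilon^2\mu^2\Theta\big).$$

(b) $\sum_\sigma e^{-\epsilon g\|\sigma\|_*^2}\le3$.

(c) Each $\sigma$ is supported in at most $C(a,\epsilon)\|\sigma\|_*^2/\ell$ discs of radius $2L^{3\gamma/2}$.

### 4.2 The cost of fractional winding

Let $S$ be the piecewise linear function with $S(n)=n^2$ at the integers. Define

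$$J(y)=(1-a)S(y)+a\lceil|y|\rceil .$$

The first term will measure the circulation outside the spot. The second charges for a whole vortex even when that vortex contributes only a fraction to $X$.

**Lemma 1.** Fix $m_0$, $J_*$ and $\epsilon$. Suppose $\sigma\in\mathbb Z^\Lambda$ is supported in at most $m_0$ discs of radius $2L^{3\gamma/2}$, and $\|\sigma\|_*^2\le J_*\ell$. For large $L$ there is $y=X(\sigma)+O(\ell^{-1/2})$ with

$$2\pi\|\sigma\|_*^2\ge(1-2\epsilon)\,\ell\,J(y).$$

The error terms depend only on $a,m_0,J_*,\epsilon$.

*Proof.* We use disjoint circles, as in the lower bounds of Ginzburg–Landau theory [3]. Spread each charge uniformly over its unit square, obtaining a density $\tilde\sigma$. Solve $-\Delta H=\tilde\sigma$ in the continuum disc of radius $L-1$, with zero boundary values. Since $\int|\nabla H|^2=\langle\sigma,\bar H\rangle\le\|\sigma\|_*\|\nabla\bar H\|$, we have $\int|\nabla H|^2\le\|\sigma\|_*^2$.

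By Gauss's law and Cauchy–Schwarz, a circle of radius $e^s$ enclosing charge $Q$ satisfies

$$e^s\oint|\nabla H|^2\ge Q^2/2\pi. \tag{11}$$

Let $z_0=0$, and let $z_1,z_2,\dots$ be the disc centers. Call $s\in[2\gamma\ell,\log(L/4)]$ *regular* if no distance $|z_i-z_j|$ lies in $[e^s/4,4e^s]$. The irregular values have total length $O(1)$.

At a regular $s$, the relation $|z_i-z_j|<e^s/4$ is an equivalence, and its classes merge as $s$ grows. Draw a circle of radius $e^s$ about the member of least index in each class. It encloses exactly the discs of that class, and hence an integer charge.

All these circles are disjoint. This is clear when the scales or the centers coincide. Otherwise let the scales be $s'<s$. Both centers represent classes at $s'$, so their distance exceeds $4e^{s'}$. That distance is also below $e^s/4$ or above $4e^s$. The smaller circle is therefore strictly inside or strictly outside the larger.

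Let $Q(s)$ be the charge of $\tilde\sigma$ within distance $e^s$ of the origin, and let $\mathcal R$ be the set of regular $s\ge\log R$. Choose $s_*\in\mathcal R$ maximizing $|Q|$. At every regular $s<\log R$, the class of the origin at $s_*$ splits into classes whose integer charges sum to $Q(s_*)$. Their squares sum to at least $|Q(s_*)|$. Integrate (11) over the circles of these classes and over the centered circles with $s\in\mathcal R$. This gives

$$2\pi\|\sigma\|_*^2\ge\int_{\mathcal R}Q^2\,ds+|Q(s_*)|\,[(1-\epsilon)a\ell-O(1)] .$$

Let $y$ be the mean of $Q$ over $\mathcal R$. Since $Q$ is an integer there, $|Q(s_*)|\ge\lceil|y|\rceil$, and convexity gives $\int_{\mathcal R}Q^2\ge|\mathcal R|S(y)$. As $|\mathcal R|=(1-a)\ell-O(1)$, the energy bound follows.

It remains to identify $y$. The definition of $U$ and (10) give

$$(\sigma,b)_*=\frac1{2\pi}\int_{\log R}^{\log(L/4)}Q\,ds+O(\sqrt\ell).$$

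Applying (11) to all centered circles gives $\int Q^2ds=O(\ell)$. The irregular scales thus contribute $O(\sqrt\ell)$ to the last display. Dividing by $\|b\|_*^2$ completes the proof. ∎

### 4.3 An effective potential for the winding

**Proposition 2.** Fix an integer $Y\ge1$ and $0<\zeta<1/10$. Suppose $\beta\ge C\zeta^{-2}\log(1/\zeta)$, with $C=C(a,Y)$, and $L\ge L_0(a,Y,\zeta)$. For every nonempty $F\subset[-Y,Y]$ and every integer $0\le n\le Y$,

$$\mathbb P_0(X\in F)\le L^{-\pi\beta[\inf_{F^\zeta}J-\zeta]},\qquad \mathbb P_0(|X-n|\le\zeta)\ge L^{-\pi\beta[J(n)+\zeta]},$$

where $F^\zeta$ is the closed $\zeta$-neighborhood of $F$.

*Proof.* Put $J_*=J(Y+1)$, and apply Proposition 1 with $\epsilon$ a small multiple of $\zeta$. Parts (a) and (b), with $\mu=\pm\zeta/8\epsilon^2$, give

$$\mathbb P_0\big(|X(q-q^{\rm f})|>\zeta/2\big)\le6e^{-\Theta\zeta^2/16\epsilon^2}\le L^{-\pi\beta J_*}.$$

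With $\mu=0$ they give, for any set $\Sigma$ of free parts,

$$\mathbb P_0(q^{\rm f}\in\Sigma)\le3\exp\Big(-(1-2\epsilon)g\min_\Sigma\|\sigma\|_*^2\Big). \tag{12}$$

In particular, $\|q^{\rm f}\|_*^2>J_*\ell$ has probability at most $3L^{-\pi\beta J_*}$.

Outside these two exceptional events, part (c) allows us to apply Lemma 1 to $q^{\rm f}$. If $X\in F$, the resulting $y$ lies in $F^\zeta$. By (12), this case has probability at most $3L^{-\pi\beta(1-4\epsilon)\inf_{F^\zeta}J}$. Taking $4\epsilon J_*\le\zeta/2$ proves the upper bound.

For the lower bound, let $\sigma$ consist of $n$ unit charges in the spot, at mutual distances at least $R/2Y$. By (9), $X(\sigma)=n+O(1/\ell)$ and $2\pi\|\sigma\|_*^2=\ell J(n)+O(1)$. Shift $q$ by $\sigma$ and use the symmetry $q\to-q$:

$$\mathbb P_0\big(|X-X(\sigma)|\le\tfrac\zeta2\big)=e^{-g\|\sigma\|_*^2}\,\mathbb E_0\big[\mathbf 1_{|X|\le\zeta/2}\cosh\big(2g(q,\sigma)_*\big)\big].$$

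The expectation is at least $1-2e^{-\Theta\zeta^2/4}\ge\frac12$, by (8). ∎

### 4.4 Formation of the staircase

*Proof of Theorem 1.* Let $0\le\Phi\le\Phi^0_{n_*}+1$, and fix an integer $Y\ge2\Phi^0_{n_*}+3$. Define

$$Z_\Phi(F)=\mathbb E_0[\mathbf 1_{X\in F}\,e^{2\Theta\Phi X}],\qquad J_\Phi(y)=J(y)-2(1-a)\Phi y .$$

Symmetry gives $Z_\Phi(\mathbb R)\ge1$. Equation (8) with $\mu=\pm Y$ gives $Z_\Phi(|X|>Y)\le2e^{-\Theta Y}$.

Take $\zeta$ to be a small multiple of $\delta$, and cut $[-Y,Y]$ into intervals of length at most $\zeta$. For $F\subset[-Y,Y]$ and $0\le k\le n_*+1$, Proposition 2 yields

$$Z_\Phi(F)\le L^{-\pi\beta[\inf_{F^\zeta}J_\Phi-C\zeta]},\qquad Z_\Phi(W_k)\ge L^{-\pi\beta[J_\Phi(k)+C\zeta]}. \tag{13}$$

For integers $k\ge0$ and $0<\nu\le1$, the definition of $J$ gives

$$\begin{aligned}J_\Phi(k+1)-J_\Phi(k)&=2(1-a)(\Phi_k^0-\Phi),\\ J_\Phi(k+\nu)&=(1-\nu)[J_\Phi(k)+a]+\nu J_\Phi(k+1).\end{aligned} \tag{14}$$

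Also $J_\Phi(0)=0$, and $J_\Phi(y)\ge a$ for $y<0$.

Let $\Phi$ be in the range of (i), and put $J_{\min}=\min\{J_\Phi(n),J_\Phi(n+1)\}$. By the first line of (14), $J_\Phi\ge J_{\min}+1-a$ at all other nonnegative integers. The second line then gives, for every real $y$,

$$J_\Phi(y)\ge J_{\min}+\min(a,1-a)\,\min\{1,\operatorname{dist}(y,\{n,n+1\})\}.$$

Inserting this into (13) proves (i).

For (ii), let $h(\Phi)=\log[Z_\Phi(W_{n+1})/Z_\Phi(W_n)]$. For every $\Phi$,

$$h'(\Phi)=2\Theta\big(\mathbb E_\Phi[X\mid W_{n+1}]-\mathbb E_\Phi[X\mid W_n]\big)\in2\Theta\,[1-2\delta,1+2\delta].$$

Thus $h$ has a unique zero, which we call $\Phi_n$, and integration gives (ii). At $\Phi_n^0$, both $n$ and $n+1$ minimize $J_\Phi$. So (13) gives $|h(\Phi_n^0)|\le C\zeta\beta\ell$, and hence $|\Phi_n-\Phi_n^0|\le C\zeta\le\delta$. ∎

Finally, $\partial_\Phi\mathbb E_\Phi[X\mid W_n]=2\Theta\operatorname{Var}_\Phi(X\mid W_n)$. The conditional mean stays in an interval of length $2\delta$, which proves (3).

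### 4.5 Switching and voltage readout

*Proof of Theorem 2.* The diffusion does not change $X$. A slip changes it by at most $\|\nabla u\|/\|b\|_*^2=O(\ell^{-1/2})<\delta$. Any passage between $W_k$ and $W_{k+1}$ therefore visits

$$\mathcal B_k=\{k+\delta\le X\le k+2\delta\}.$$

For $k\ge0$, Eq. (14) gives $J_\Phi\ge J_\Phi(k)+a-C\delta$ on the $\zeta$-neighborhood of this interval. For $k=-1$ we have $J_\Phi\ge a$ there. For $n\ge1$,

$$J_\Phi(n-1)+a-J_\Phi(n)=(1-a)(2\Phi-2n+1).$$

Hence (13) gives

$$\frac{\mathbb P_\Phi(\mathcal B_n)}{\mathbb P_\Phi(W_n)}\le L^{-\pi\beta(a-C\delta)},\qquad \frac{\mathbb P_\Phi(\mathcal B_{n-1})}{\mathbb P_\Phi(W_n)}\le L^{-\pi\beta(\Gamma_n-C\delta)} .$$

The total slip rate is at most $16L^2$. By reversibility, the stationary frequency of slips ending in a set $\mathcal B$ is at most $16L^2\,\mathbb P_\Phi(\mathcal B)$. The stationary probability of visiting $\mathcal B$ by time $T$ is therefore at most $(1+16L^2T)\mathbb P_\Phi(\mathcal B)$.

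Dividing by $\mathbb P_\Phi(W_n)$ proves the first claim, because (2) absorbs the factor $L^2$. At $\Phi_n$, ergodicity gives indefinite alternation and equal occupation. The frequency bound for $\mathcal B_n$ gives the time between switches. ∎

*Proof of Theorem 3.* Sum the driven equation over the $4L^2$ sites. The elastic forces cancel, since $\mathcal H$ is invariant under a common rotation. Summation by parts turns the advection term into

$$\omega\sum_ev_e\eta_e=\omega\langle u,\operatorname{curl}\eta\rangle=2\pi\omega\|b\|_*^2\,(X-\Phi).$$

This proves (4), a lattice form of the Josephson–Anderson relation [16]. The extra drift is linear in $\eta$, which has finite second moments, and the slip rates are unchanged as functions of $\eta$. Girsanov's formula bounds the relative entropy of the undriven path law with respect to the driven one by $O(\omega^2T)$. Pinsker's inequality finishes the proof. ∎

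## 5. Discussion

The four features that motivated the proposal of [1] all follow from one local phase field: a threshold, regular levels, bimodal boundaries and telegraph switching. No hole in the sample, periodic locking signal or zero-temperature limit is needed. The mechanism is the term $a\lceil|y|\rceil$ in $J$. A fractional winding still requires a whole free vortex, whose cost grows as $\beta\log R$, and bound pairs screen only a small part of it.

The theorems have definite limits. They concern the Villain interaction, finitely many steps and a spot of radius $L^a$ with $a<1$. A field covering the entire film is not treated. The steps become sharp at fixed $\beta$, but their positions and heights are determined only up to $\delta$. Residence times are bounded only from below. Equation (4) is exact at any flow strength, whereas the statistics of $X$ are controlled only as $\omega\to0$ at fixed size.

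Nothing here shows that hydrated DNA supports such a field. The threshold in [1], about $0.25$ T over $0.49$ cm², corresponds to roughly $3\times10^9$ times $h/e$. A few-vortex interpretation would need an effective flux quantum far larger than the electronic one. The model does offer two tests. In a focused field, the steps should be evenly spaced in total flux, independently of the profile. Sweeps faster than the residence times should show hysteresis.

## 6. Methods

We now prove Proposition 1. The strategy of separating neutral clusters and using positivity in the sine-Gordon representation is due to Fröhlich and Spencer [9]. We implement it with islands in the style of Gács [17,18] and with Shearer's distribution [19,20]. Near-orthogonality of the clusters then controls the free vortices and the applied field together.

Put

$$M=M_0\epsilon^{-4},\qquad r_k=M^{(3/2)^k},\qquad \lambda_k=\log r_k,$$

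where $M_0$ is large and depends only on $a$. Distances are Euclidean. The constants in Lemmas 2–6 are absolute.

### 6.1 Decomposition into clusters

A *$k$-island* of a charge configuration is its restriction to a nonempty part of its support that has diameter at most $4r_k$ and is more than $r_{k+1}/4$ from the rest. It is *light* if $\sum|q|\le r_k^{1/10}$ on it. It is *erasable* if it is light and is either neutral or at distance at most $r_k^{11/10}$ from $\partial\Lambda$.

A *cluster of level $k$* is a configuration that is itself an erasable $k$-island and has no erasable $j$-island with $j<k$. Clusters of levels $j\le k$ are *compatible* if their supports are more than $r_{j+1}/4$ apart. These notions are unchanged by reversing the sign of a cluster.

**Lemma 2.** Every $q\in\mathbb Z^\Lambda$ is, in exactly one way, a sum of pairwise compatible clusters.

*Proof.* At step $k=0,1,\dots$, remove all erasable $k$-islands of what remains. Distinct $k$-islands are disjoint. The procedure ends because, for large $k$, the whole remainder is erasable. A piece removed at step $k$ is more than $r_{k+1}/4$ from all other pieces removed then or later.

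If several pieces are mutually more than $r_{j+1}/4$ apart, the $j$-islands of their sum are exactly those of the individual pieces. Hence a piece removed at step $k$ is a cluster of level $k$. Conversely, for a sum of compatible clusters, the same observation shows inductively that step $k$ removes exactly the clusters of level $k$. ∎

### 6.2 Entropy of a cluster

Let $\rho$ have level $k$. By a fixed rule depending only on its support, choose nested sets

$$\operatorname{supp}\rho\supset P_0\supset\dots\supset P_{k+1}.$$

Each $P_j$ is a maximal subset of the preceding set with mutual distances greater than $r_j$. The support lies within $2r_j$ of $P_j$. The set $P_{k+1}$ is a single point, called the *root*. With $N_j=|P_j|$, define

$$D(\rho)=\lambda_0\|\rho\|_2^2+\sum_{j=0}^kN_j\lambda_j .$$

**Lemma 3.** The sum of $e^{-4D(\rho)}$ over clusters with a given level and root is at most $1$.

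*Proof.* Given $P_0$, the support contains $P_0$ and lies in a set of at most $9M^2N_0$ sites. The sum of $M^{-4\|\rho\|_2^2}$ over the charges is therefore at most

$$(3M^{-4})^{N_0}(1+3M^{-4})^{9M^2N_0}\le1.$$

Given $P_{j+1}$, the set $P_j$ contains it and lies in a set of at most $9r_j^3N_{j+1}$ sites. So

$$\sum_{P_j}r_j^{-4N_j}\le\big(r_j^{-4}e^{9/r_j}\big)^{N_{j+1}}\le1.$$

Perform these sums from the finest scale upward. ∎

### 6.3 Energy of a family of clusters

For a family of pairwise compatible clusters and real coefficients $s_\rho$, write $q_s=\sum s_\rho\rho$. Put $\epsilon_k=Cr_k^{-3/10}$.

**Lemma 4.** Suppose all clusters in the family have level $k$. If a real function $\sigma$ is supported more than $r_{k+1}/4$ from all of them, then

$$|(\sigma,q_s)_*|\le\epsilon_k\|\sigma\|_*\|q_s\|_* .$$

If $r_{k+1}\le R$, then also $|\langle q_s,U\rangle|\le\epsilon_k\sqrt\ell\,\|q_s\|_*$.

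*Proof.* Let $\rho$ have root $z$, and let $f$ vanish on $\partial\Lambda$. Since $\rho$ is light, and is neutral or near the boundary,

$$|\langle\rho,f\rangle|\le Cr_k^{6/5}\max_{|p-z|\le2r_k^{11/10}}|\nabla f(p)|. \tag{15}$$

We may assume $\sigma\neq0$ and that the family is nonempty, so $r_{k+1}<12L$. Extend $f=G\sigma$ to $\mathbb Z^2$ by odd reflections in the sides of the square. Mirror charges are no closer to $z$ than their originals, so $f$ is harmonic within $r_{k+1}/4$ of $z$.

Apply the mean-value inequality to the differences of $f$. It bounds the squared maximum in (15) by $Cr_{k+1}^{-2}$ times the Dirichlet energy in the disc of radius $r_{k+1}/10$ about $z$. These discs are disjoint and lie in nine copies of the square. Since $r_{k+1}^2=r_k^3$,

$$\sum_\rho\langle\rho,f\rangle^2\le Cr_k^{-3/5}\|\sigma\|_*^2 .$$

Now use Cauchy–Schwarz and $\sum s_\rho^2\le\|q_s\|_2^2\le8\|q_s\|_*^2$.

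For $U$, the roots are $r_{k+1}/4$-separated, so $\sum_z\max(|z|,R)^{-2}\le Cr_{k+1}^{-2}\ell$. Combine this with (15) and the gradient bound for $U$, and conclude in the same way. ∎

**Lemma 5.** For any compatible family, let $q_s^{(k)}$ be the level-$k$ part of $q_s$. Then

$$\sum_k\|q_s^{(k)}\|_*^2\le2\|q_s\|_*^2,\qquad \sum_\rho s_\rho^2D(\rho)\le C\lambda_0\|q_s\|_*^2 .$$

*Proof.* Lemma 4 gives

$$\|q_s^{(\ge k)}\|_*^2\ge(1-\epsilon_k)\big(\|q_s^{(k)}\|_*^2+\|q_s^{(>k)}\|_*^2\big).$$

Iterating, and using $\prod(1-\epsilon_k)\ge\frac12$, proves the first inequality. It then suffices to prove the second for a family of a single level $k$.

For one cluster and $j<k$, call $p\in P_j$ *lonely* if no other point of $P_j$ is within $r_{j+1}/2$ of it. Let $I_j$ count the lonely points. Every point of $P_{j+1}$ that is not lonely in $P_j$ has a partner in $P_j\setminus P_{j+1}$ within $r_{j+1}/2$, and these partners are distinct. Thus $2N_{j+1}\le N_j+I_j$. Since $\lambda_{j+1}=\frac32\lambda_j$,

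$$\sum_{j\le k}N_j\lambda_j\le4N_0\lambda_0+3\sum_{j<k}I_j\lambda_j .$$

The charges within $2r_j$ of a lonely point form a $j$-island, and this island is not erasable. At most $\|\rho\|_1r_j^{-1/10}$ of these islands fail to be light. Let $I_j'$ count the light ones. Using $N_0\le\|\rho\|_1\le\|\rho\|_2^2$, we obtain

$$D(\rho)\le C\lambda_0\|\rho\|_2^2+3\sum_{j<k}I_j'\lambda_j. \tag{16}$$

After multiplication by $s_\rho^2$ and summation, the first term is controlled by $\|q_s\|_2^2\le8\|q_s\|_*^2$.

Each light island in (16) has nonzero charge and is farther than $r_j^{11/10}$ from the boundary. Surround its lonely point $p$ by the squares $|p'-p|_\infty\le m$, for integers $3r_j\le m\le r_j^{11/10}/2$. They contain that island and no other charge. The flux of $\nabla Gq_s$ through the $8m+4$ edges leaving such a square has modulus at least $|s_\rho|$. These edges therefore carry energy at least $s_\rho^2/(8m+4)$. Summing over $m$ gives at least $s_\rho^2\lambda_j/100$.

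No edge is used twice. For equal $j$, and for different clusters, this follows from the separation of the centers. For $i<j$ within one cluster, the edges of scale $i$ lie within $r_j/2$ of a charge. That charge is either within $2r_j$ of $p$ or beyond $r_{j+1}/4$, so these edges avoid those of scale $j$ around $p$. This controls the second term of (16). ∎

### 6.4 Removing the exclusion between clusters

Identify $\rho$ with $-\rho$, and let $\mathcal C$ be any finite set of clusters. For a family $\mathcal I$, put $w^{\mathcal I}=\prod_{\rho\in\mathcal I}w_\rho$, where $w_\rho=e^{-9D(\rho)}$.

**Lemma 6.** There is a probability distribution $\Pi$ on compatible families $\mathcal N\subset\mathcal C$ such that $\Pi(\mathcal N\supset\mathcal I)=w^{\mathcal I}$ for every compatible $\mathcal I\subset\mathcal C$.

*Proof.* Put $x_\rho=e^{-8D(\rho)}$. Let $\rho$ have level $k$, and consider an incompatible cluster of level $j$. Its root lies within $r_{j+1}$ of $P_j(\rho)$ if $j\le k$, and within $r_{j+1}$ of the root of $\rho$ otherwise. There are at most $9N_0r_j^3$ such roots. By Lemma 3 and $D\ge\lambda_j$, each contributes at most $r_j^{-4}$ to the sum of $x$. Hence

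$$\sum_{\rho'\text{ incompatible with }\rho}x_{\rho'}\le9N_0\sum_jr_j^{-1}\le D(\rho)/2 .$$

The product of $1-x_{\rho'}$ over these clusters is therefore at least $e^{-D(\rho)}=w_\rho/x_\rho$.

For $\mathcal S\subset\mathcal C$, let $\Xi(\mathcal S)=\sum(-1)^{|\mathcal I|}w^{\mathcal I}$, summed over compatible $\mathcal I\subset\mathcal S$. If $\rho\in\mathcal S$ and $\mathcal S_\rho$ denotes the members compatible with $\rho$, then

$$\Xi(\mathcal S)=\Xi(\mathcal S\setminus\rho)-w_\rho\,\Xi(\mathcal S_\rho).$$

We show by induction on $|\mathcal S|$ that $\Xi(\mathcal S)\ge(1-x_\rho)\Xi(\mathcal S\setminus\rho)>0$. Removing the incompatible clusters one at a time, the induction hypothesis gives $\Xi(\mathcal S\setminus\rho)\ge(w_\rho/x_\rho)\Xi(\mathcal S_\rho)$. The recursion then gives the claim.

Now set

$$\Pi(\mathcal N)=\sum_{\mathcal I\supset\mathcal N\text{ compatible}}(-1)^{|\mathcal I\setminus\mathcal N|}w^{\mathcal I}.$$

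This equals $w^{\mathcal N}$ times a value of $\Xi$, so it is positive. Inclusion–exclusion gives the stated marginals, including total mass one. ∎

Consequently, for any function $F$ of the charges,

$$\sum_{\mathcal I\text{ compatible}}\ \sum_{\text{signs}}F\Big(\sum_{\rho\in\mathcal I}\pm\rho\Big)=\sum_{\mathcal N}\Pi(\mathcal N)\sum_{s\in\{0,\pm1\}^{\mathcal N}}\ \prod_\rho w_\rho^{-s_\rho^2}\,F(q_s). \tag{17}$$

### 6.5 Proof of Proposition 1

Let $K$ be the first index with $r_K\ge L^\gamma$. For large $L$, we have $r_K\le L^{3\gamma/2}\le R$. Define $q^{\rm f}$ as the sum of the clusters of $q$ with level at least $K$. For a free part $\sigma$, let $D(\sigma)$ be the sum of $D$ over its clusters. Lemma 5 gives $D(\sigma)\le C\lambda_0\|\sigma\|_*^2$.

*Part (c).* The discs of radius $2r_K$ about the sets $P_K$ cover the support of $\sigma$. There are at most $D(\sigma)/\lambda_K\le C\lambda_0\|\sigma\|_*^2/\gamma\ell$ of them.

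*Part (b).* Lemma 3, with at most $4L^2$ possible roots, gives

$$\sum_\sigma e^{-(4+3/\gamma)D(\sigma)}\le\exp\Big(4L^2\sum_{k\ge K}r_k^{-3/\gamma}\Big)\le3 .$$

The hypothesis on $\beta$ ensures that $(4+3/\gamma)D(\sigma)\le\epsilon g\|\sigma\|_*^2$.

*Part (a).* Fix $\sigma$. Let $\mathcal C$ consist of the clusters of level below $K$ that are compatible with all clusters of $\sigma$. By Lemma 2, the configurations with free part $\sigma$ are exactly $\sigma$ plus the signed compatible families in $\mathcal C$.

Fix a compatible family $\mathcal N\subset\mathcal C$. Sum Lemma 4 over levels, using the first inequality of Lemma 5, and use (10) to replace $U$ by $u$. For $M_0$ and $L$ large, this gives, for all real $s$,

$$|(\sigma,q_s)_*|\le\epsilon\|\sigma\|_*\|q_s\|_*,\qquad |(b,q_s)_*|\le\epsilon\|b\|_*\|q_s\|_* .$$

Put $\psi=\sigma-\mu b$ and $\vartheta=\epsilon(\|\sigma\|_*+|\mu|\|b\|_*)$, so that $|(\psi,q_s)_*|\le\vartheta\|q_s\|_*$. Consider the quadratic form in real variables $(\tau,s)$,

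$$\mathcal Q(\tau,s)=2g\vartheta^2\tau^2+2g\tau(\psi,q_s)_*+g\|q_s\|_*^2-\sum_\rho s_\rho^2\log(2/w_\rho).$$

Its first three terms sum to at least $\frac g2\|q_s\|_*^2$. By Lemma 5 and the hypothesis on $\beta$, this dominates the last term. Hence $\mathcal Q\ge0$, and there is a centered Gaussian vector $\xi$ with

$$e^{-\mathcal Q(\tau,s)}=\mathbb E\exp\Big(i\tau\xi_0+i\sum_\rho s_\rho\xi_\rho\Big).$$

Summing over $s\in\{0,\pm1\}^{\mathcal N}$ gives

$$\begin{aligned}\sum_s\prod_\rho w_\rho^{-s_\rho^2}\,e^{-g\|q_s\|_*^2-2g(\psi,q_s)_*}&=e^{2g\vartheta^2}\,\mathbb E\Big[e^{i\xi_0}\prod_\rho(1+\cos\xi_\rho)\Big]\\&\le e^{2g\vartheta^2}\,\mathbb E\prod_\rho(1+\cos\xi_\rho)\\&=e^{2g\vartheta^2}\sum_s\prod_\rho w_\rho^{-s_\rho^2}\,e^{-g\|q_s\|_*^2}.\end{aligned}$$

Average over $\mathcal N$ and apply (17) to both sides. The sum on the right then runs over distinct charge configurations, so it is at most the zero-field partition function $\sum_qe^{-g\|q\|_*^2}$.

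To finish, note that

$$g\|\sigma+q_s\|_*^2-2\Theta\mu X(q_s)=g\|\sigma\|_*^2+g\|q_s\|_*^2+2g(\psi,q_s)_* .$$

The expectation in (a) is therefore at most $\exp(-g\|\sigma\|_*^2+2g\vartheta^2)$. Since $2g\vartheta^2\le4\epsilon^2(g\|\sigma\|_*^2+\mu^2\Theta)$ and $4\epsilon^2\le\epsilon$, part (a) follows. ∎

## Data availability

No data were generated or analyzed in this work.
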